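\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}

\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Z{\mathbf Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\odc{[\![}
\def\fdc{]\!]}

\begin{document}
\title{Split words, one-time pads\\ and the threshold of standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A filtration indexed by the non-positive integers may be non-standard in
Vershik's sense and yet become standard once some times are deleted.
Ceillier and Leuridan proved two theorems on this transition. The first
realises a whole family of transitions by split-words filtrations. The second
gives a Markov process whose filtration becomes standard exactly when
infinitely many odd times are deleted.

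We give short, self-contained proofs of both. Non-standardness is obtained
straight from the definition, through one inequality for Shannon entropy,
without Vershik's criterion or I-cosiness. The Markov process is made of
independent binary words, each of which is announced in encrypted form one
step in advance. No finite geometry is needed.
\end{abstract}

\noindent\textbf{keywords:} filtrations, standardness, split-words processes,
entropy.

\section*{Introduction}

Standardness is a property of a filtration $\F=(\F_n)_{n\le0}$ near the time
$-\infty$. It was discovered by Vershik~\cite{V} and recast in probabilistic
terms by \'Emery and Schachermayer~\cite{ES}. A filtration is \emph{of product
type} if it is generated by independent random variables, and \emph{standard}
if some copy of it is immersed in a filtration of product type. It is
\emph{$(\rho_n)$-adic} if each $\F_n$ is obtained by adding to $\F_{n-1}$ an
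independent random variable, uniform on a set of size $\rho_n$.

The classical examples are built from words. Fix an alphabet $A$ with $a$
letters, $2\le a<\infty$. \emph{All logarithms and entropies are in base $a$.}
By \emph{lengths} we mean positive integers $(\ell_n)_{n\le0}$ whose ratios
$r_n=\ell_{n-1}/\ell_n$ are integers $\ge2$; thus $\ell_n\ge2^{|n|}$. We do not
impose $\ell_0=1$, since extraction does not preserve this condition. A word
$x$ of length $\ell_{n-1}$ is the concatenation of $r_n$ subwords of length
$\ell_n$, written $x[1],\dots,x[r_n]$. In the \emph{split-words process}
$(X_n,U_n)_{n\le0}$, the word $X_n$ is uniform on $A^{\ell_n}$, the index $U_n$
is uniform on $\odc1,r_n\fdc$ and independent of $(X_k,U_k)_{k<n}$, and
$$X_n=X_{n-1}[U_n].$$
This process goes back to Vershik~\cite{V}, Smorodinsky~\cite{Sm} and
Laurent~\cite{L}. Its natural filtration is non-standard if and only if
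$$\sum_{n\le0}\frac{\log r_n}{\ell_n}<+\infty. \eqno(\Delta)$$
The sufficiency of $(\Delta)$ is due to Vershik and to Laurent, and its
necessity to Heicklen~\cite{H} and to Ceillier~\cite{C}.

By Vershik's lacunary isomorphism theorem, an essentially separable filtration
with trivial tail always has a standard subsequence. Ceillier and
Leuridan~\cite{CL} studied how many times must be deleted to get one. In their
terminology, a non-standard filtration is \emph{at the threshold of
standardness} if deleting any infinite set of times (while keeping infinitely
many) makes it standard. The purpose of this note is to simplify the proofs of
their two main theorems, which keep here the numbers they have in~\cite{CL}.

\subsection*{Main results and plan}

Section~\ref{entropy} proves an entropy obstruction to standardness.
Sections~\ref{split} and~\ref{masked} apply it to the two theorems and can be
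read independently of each other. An annex gathers the definitions.

\paragraph{Split words}
The first theorem shows that the transition to standardness can be governed by
an arbitrary series.

\begin{theo}[\cite{CL}]\label{types}
Given non-negative reals $(\alpha_n)_{n\le0}$, one can find a split-words
filtration $\F$ with the following property. For any infinite $B\subset\Z_-$,
the filtration $(\F_n)_{n\in B}$ is standard if and only if
$\sum_{n\notin B}\alpha_n=+\infty$ or $\Z_-\setminus B$ contains infinitely
many pairs $\{n,n+1\}$.
\end{theo}

The proof in~\cite{CL} defines the lengths by a recursion, controls them
through two technical lemmas, and quotes the characterisation by $(\Delta)$. We
prescribe the ratios instead, which makes the estimates immediate. We also
prove the characterisation, so that no difficulty is left in a citation. One
half of it takes a single line after section~\ref{entropy}. The other half is a
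shortened version of Ceillier's argument~\cite{C}.

\paragraph{Masked words}
The second theorem strengthens an unpublished example of Tsirelson, which is
described in~\cite{CL}.

\begin{theo}[\cite{CL}]\label{existence}
There is a Markov process $(Z_t)_{t\le0}$, with a finite state space at each
time, whose natural filtration $\F$ is $(\rho_t)$-adic for some sequence
$(\rho_t)_{t\le0}$, and such that:
\begin{itemize}
\item the $Z_{2n}$, $n\le0$, are independent;
\item each $Z_{2n-1}$ is a function of $(Z_{2n-2},Z_{2n})$;
\item for any infinite $D\subset\Z_-$, the filtration $(\F_t)_{t\in D}$ is
standard if and only if $D$ omits infinitely many odd negative integers.
\end{itemize}
Consequently, $(\F_{2n-1})_{n\le0}$ is at the threshold of standardness.
\end{theo}

The construction in~\cite{CL} glues together ``bricks'', which come from large
families of partitions whose blocks have small intersections. These partitions
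are made of affine subspaces, or of graphs of polynomials, over a tower of
finite fields. The small intersections keep two coupled copies of the process
apart, and the I-cosiness criterion of~\cite{ES} then gives non-standardness.

We need no condition on intersections, hence no algebra, and we use no
coupling. At even times we draw independent words. At the odd time in between,
we reveal the sum modulo $2$ of the next word and of a random subword of the
current one. This is a one-time pad~\cite{Sh}. Seen at odd times only, the
result is a split-words process perturbed by masks which carry a summable
fraction of the entropy, and section~\ref{entropy} applies. The easy half of
the theorem, where generating variables are exhibited, is handled as
in~\cite{CL}.

\paragraph{The common tool}
Both proofs of non-standardness are instances of the next statement. It says
that the words need only be split approximately, the error being measured by
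conditional entropy.

\begin{prop}\label{obstruction}
Let $\F$ be a filtration and $(\ell_n)_{n\le0}$ be lengths. For each $n\le0$,
let $X_n$ and $U_n$ be $\F_n$-measurable, with $X_n$ uniform on $A^{\ell_n}$,
and $U_n$ uniform on $\odc1,r_n\fdc$ and independent of $\F_{n-1}$. Set
$$\varepsilon_n=\frac1{\ell_n}\,H\big(U_n,X_{n-1}[U_n]\,\big|\,X_n\big).$$
If $\sum_n\varepsilon_n<+\infty$, then $\F$ is not standard.
\end{prop}

That an entropy per letter obstructs standardness is an idea of Vershik. His
exponential entropy is defined through orbits of automorphism groups of trees;
see~\cite{VG} for an account. What we add is a direct form of the obstruction,
which uses only the chain rule and tolerates the masks.

\section{An entropy obstruction to standardness}\label{entropy}

In the following lemma, $U$ and $V$ are not assumed to be \emph{jointly}
independent of $(X,T)$. For instance, $U$ may be a function of $(X,V)$.

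\begin{lemm}\label{step}
Let $X=(X[1],\dots,X[r])$ take finitely many values, let $U$ be uniform on
$\odc1,r\fdc$, and let $T,V$ be arbitrary random variables. If each of $U$ and
$V$ is independent of $(X,T)$, then
$$H(U,X[U]\mid T,V)\ \ge\ \frac1r\,H(X\mid T).$$
\end{lemm}

\begin{proof}
Write $S=X[U]$. By the two independence assumptions and the chain rule,
\begin{align*}
H(X\mid T)&=H(X\mid T,U)=H(S\mid T,U)+H(X\mid T,U,S),\\
H(X\mid T)&=H(X\mid T,V)\le H(U,S\mid T,V)+H(X\mid T,U,S).
\end{align*}
Comparing the two lines, and using the independence of $U$ once more, we get
\[
H(U,S\mid T,V)\ge H(S\mid T,U)=\frac1r\sum_{i=1}^rH(X[i]\mid T)
\ge\frac1r\,H(X\mid T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition~\ref{obstruction}]
Suppose that $\F$ is standard. Passing to a copy, we may assume that $\F$ is
immersed in the filtration $\G$ generated by independent random variables
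$(V_n)_{n\le0}$. Then $V_n$ is independent of $\G_{n-1}$, and so is $U_n$, by
immersion.

Choose $m$ such that $\sum_{n\le m}\varepsilon_n\le1/2$. Fix $N<m$ and set
$$h_n=\frac1{\ell_n}\,H(X_n\mid V_{N+1},\dots,V_n)\qquad(N\le n\le m),$$
so that $h_N=1$. For $N<n\le m$, lemma~\ref{step} applies to $X_{n-1}$, $U_n$,
$T=(V_{N+1},\dots,V_{n-1})$ and $V_n$, because $(X_{n-1},T)$ is
$\G_{n-1}$-measurable. It gives
$$\ell_nh_{n-1}\le H(U_n,X_{n-1}[U_n]\mid T,V_n)
\le H(X_n\mid T,V_n)+H(U_n,X_{n-1}[U_n]\mid X_n),$$
that is, $h_{n-1}\le h_n+\varepsilon_n$. Hence $h_m\ge1/2$, whatever $N$ is.
But $X_m$ is $\G_m$-measurable, so $H(X_m\mid V_{N+1},\dots,V_m)\to0$ as
$N\to-\infty$, by martingale convergence. This is a contradiction.
\end{proof}

\section{The case of split words}\label{split}

We first derive theorem~\ref{types} from the known characterisation, which we
state as follows, and then prove the latter.

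\begin{prop}[\cite{V,L,H,C}]\label{delta}
A split-words filtration is non-standard if $(\Delta)$ holds, and is of product
type otherwise.
\end{prop}

\subsection{Proof of theorem~\ref{types}}

Replacing $\alpha_n$ by $\min(\alpha_n,1)$ affects the convergence of no
subseries, so assume $\alpha_n\le1$. Start from $\ell_0=1$, with the convention
$\ell_1=\ell_2=1$, and define $\ell_{n-1}=r_n\ell_n$ for $n\le0$ by
$$\log r_n=\lfloor\alpha_n\ell_{n+1}\rfloor+\ell_{n+2}.$$
The $r_n$ are integers $\ge2$, and
$$\max(\alpha_n\ell_{n+1},\ell_{n+2})\le\log r_n
\le\alpha_n\ell_{n+1}+\ell_{n+2}.$$
In particular $\sum_n1/r_n<+\infty$. Let $\F$ be the split-words filtration
with these lengths, and let $B\subset\Z_-$ be infinite.

If $b'<b$ are consecutive elements of $B$, the position of $X_b$ in $X_{b'}$
encodes $(U_{b'+1},\dots,U_b)$. Thus $(\F_b)_{b\in B}$ is a split-words
filtration, with lengths $\ell_b$ and ratios $r_{b'+1}\cdots r_b$. By
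proposition~\ref{delta}, it is standard if and only if
$$\sum_{n\le\max B}t_n=+\infty,\quad\text{where }\
t_n=\frac{\log r_n}{\ell_{b(n)}}\ \text{ and }\ b(n)=\min\{b\in B:b\ge n\}.$$
For $n\le\max B-2$, the bounds on $\log r_n$ give:
\begin{itemize}
\item $t_n\le2/r_{n+1}$ if $n\in B$;
\item $\alpha_n\le t_n\le\alpha_n+1/r_{n+2}$ if $n\notin B$ and $n+1\in B$;
\item $t_n\ge1$ if $n\notin B$ and $n+1\notin B$.
\end{itemize}
If the last case occurs infinitely often, $\sum t_n$ diverges. Otherwise it
diverges exactly when $\sum_{n\notin B}\alpha_n$ does. \qed

\subsection{Proof of proposition~\ref{delta}}

If $(\Delta)$ holds, proposition~\ref{obstruction} applies, since
$X_{n-1}[U_n]=X_n$ gives $\varepsilon_n\le(\log r_n)/\ell_n$.

For the converse we follow the strategy of~\cite{C}, which extends that
of~\cite{L}: at selected times, change the innovation so that it reveals the
beginning of the word. We use lexicographic ranks in place of the partial
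canonical couplings of~\cite{C}, and a direct choice of the times.

\begin{lemm}\label{rank}
Let $X[1],\dots,X[r]$ be independent uniform words of length $\ell$, and let
$U$ be independent of them and uniform on $\odc1,r\fdc$. Let $V$ be the
lexicographic rank of $X[U]$ among these words, ties being broken by position.
For $0\le k\le\ell$, there is a map $f:\odc1,r\fdc\to A^k$ such that $X[U]$
begins with $f(V)$, except with probability at most $2a^k/\sqrt r$.
\end{lemm}

\begin{proof}
Identify the ordered set $A^k$ with $\odc1,M\fdc$, where $M=a^k$, and put
$f(v)=\lceil Mv/r\rceil$. Let $P$ be the prefix of length $k$ of $X[U]$, and
let $N_w$ count the words $X[i]$ whose prefix is $\le w$. Then
$$[P\le w]=[V\le N_w]\quad\text{and}\quad[f(V)\le w]=[V\le rw/M].$$
If $P\ne f(V)$, exactly one of these two events occurs for some
$w\in\odc1,M\fdc$. Now $V$ is uniform given the words, and $N_w$ is binomial
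with mean $rw/M$ and variance at most $r/4$. So, for each $w$, this has
probability at most $(\E|N_w-rw/M|+1)/r\le2/\sqrt r$.
\end{proof}

Assume that $(\Delta)$ fails.

{\bf Choice of the times.}
Call $n$ \emph{large} if $\log r_n\ge|n|$. The other times contribute at most
$\sum|n|2^{-|n|}$ to the series in $(\Delta)$. Hence this series diverges along
a set $L$ made of every second large time, and we may assume that the last
large time is not in $L$. For $n\in L$, let $n^+$ be the next large time, and
set
$$k_n=\min\big(\ell_n,\lfloor\tfrac14\log r_n\rfloor\big).$$
The intervals $\odc n+1,n^+\fdc$, $n\in L$, are disjoint and avoid $L$.
Moreover $\sum_{n\in L}k_n/\ell_n=+\infty$, since $\sum1/\ell_n$ converges.

{\bf New innovations.}
For $n\in L$, let $V_n$ be the rank of $X_{n-1}[U_n]$ among the subwords of
$X_{n-1}$, as in lemma~\ref{rank}. For $n\notin L$, let $V_n=U_n$. In both
cases, $V_n$ is the image of $U_n$ under a permutation determined by $X_{n-1}$.
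So $V_n$ is $\F_n$-measurable and independent of $\F_{n-1}$, and $(X_n,U_n)$ is
a function of $(X_{n-1},V_n)$. To prove that the independent variables $V_n$
generate $\F$, it remains to recover each $X_m$ from $(V_n)_{n\le m}$.

{\bf Recovering the words.}
For $n\in L$, lemma~\ref{rank} gives a guess $f_n(V_n)$ for the first $k_n$
letters of $X_n$, which is wrong with probability at most
$2r_n^{-1/4}\le2a^{-|n|/4}$. Almost surely, only finitely many guesses are
wrong.

The position of $X_{n^+}$ in $X_n$ is uniform among $\ell_n/\ell_{n^+}$
possibilities, and is determined by $V_{n+1},\dots,V_{n^+}$. Let $E_n$ be the
event that this position lies entirely within the first $k_n$ letters. The
events $E_n$, $n\in L$, are independent, and
$$\P(E_n)=\Big\lfloor\frac{k_n}{\ell_{n^+}}\Big\rfloor\frac{\ell_{n^+}}{\ell_n}
\ge\frac{k_n}{\ell_n}-\frac1{r_{n^+}}.$$
Since $r_{n^+}\ge a^{|n^+|}$, these probabilities have an infinite sum. Almost
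surely, infinitely many $E_n$ occur.

Fix $m$, and take $n\in L$ with $n^+\le m$. On $E_n$, read a candidate for
$X_{n^+}$ in $f_n(V_n)$, then use $V_{n^++1},\dots,V_m$ to turn it into a
candidate for $X_m$. The event $E_n$ and this candidate depend only on
$V_n,\dots,V_m$. Almost surely, infinitely many candidates are produced, and
all but finitely many of them equal $X_m$. Hence $X_m$ is measurable with
respect to $(V_n)_{n\le m}$. \qed

\section{The case of masked words: proof of theorem~\ref{existence}}
\label{masked}

\subsection{Construction}

Take $A=\{0,1\}$, and write $\oplus$ for letterwise addition modulo $2$. Take
$\ell_n=2^{n^2}$, so that $r_n=2^{2|n|+1}$. Let the pairs $(U_n,Y_n)$, $n\le0$,
be independent and uniform on $\odc1,r_n\fdc\times A^{\ell_n}$. Define
$$K_n=Y_n\oplus Y_{n-1}[U_n],\qquad
Z_{2n}=(U_n,Y_n),\qquad Z_{2n-1}=(Z_{2n-2},K_n),$$
and let $\F$ be the natural filtration of $Z$.

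The $Z_{2n}$ are independent, and $Z_{2n-1}$ is a function of
$(Z_{2n-2},Z_{2n})$. In particular, $Z_{2n}$ is independent of $\F_{2n-2}$. For
each value $y$ of $Y_{n-1}$, the map $(u,w)\mapsto(u,w\oplus y[u])$ is a
permutation of $\odc1,r_n\fdc\times A^{\ell_n}$. So the pair $(U_n,K_n)$ is
also uniform and independent of $\F_{2n-2}$.

Set $\xi_{2n-1}=K_n$ and $\xi_{2n}=U_n$. By what precedes, each $\xi_t$ is
uniform on a finite set and independent of $\F_{t-1}$. It is a function of
$Z_t$. Conversely $Z_t$ is a function of $(Z_{t-1},\xi_t)$, because
$Y_n=Y_{n-1}[U_n]\oplus K_n$. Thus $Z$ is a Markov process and $\F$ is
$(\rho_t)$-adic, with $\rho_{2n-1}=2^{\ell_n}$ and $\rho_{2n}=r_n$.

\subsection{When finitely many odd times are omitted}

Suppose that, for some $m\le-1$, the set $D$ contains $2n+1$ for all $n\le m$.
Extraction preserves standardness, so it is enough to show that
$(\F_{2n+1})_{n\le m}$ is not standard. We apply
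proposition~\ref{obstruction}, up to a shift of time, to the masked words
$$X_n=Y_n\oplus(K_{n+1}K_{n+1}\cdots K_{n+1}),$$
where $K_{n+1}$ is repeated $r_{n+1}$ times. The variables $X_n$ and $U_n$ are
$\F_{2n+1}$-measurable, and $U_n$ is independent of $\F_{2n-1}$. The word $X_n$
is uniform, since $Y_n$ is uniform and independent of $K_{n+1}$. Finally,
$$X_{n-1}[U_n]=Y_{n-1}[U_n]\oplus K_n=Y_n,$$
and $Y_n$ is a function of $(X_n,K_{n+1})$. Therefore
$$\varepsilon_n\le\frac{H(U_n,K_{n+1})}{\ell_n}
\le\frac{\log r_n+\ell_{n+1}}{\ell_n}
=\frac{2|n|+1}{2^{n^2}}+\frac2{4^{|n|}},$$
which is summable. So $(\F_{2n+1})_{n\le m}$ is not standard.

\subsection{When infinitely many odd times are omitted}

Again by extraction, we may assume that $D$ contains all even times. For
$t\in D$, set $W_t=\xi_t$ if $t-1\in D$, and $W_t=Z_t$ otherwise (in which case
$t$ is even). Then $W_t$ is $\F_t$-measurable and independent of $\F_{t'}$,
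where $t'$ is the predecessor of $t$ in $D$. Hence the $W_t$ are independent.

Given $t\in D$, let $s\le t$ be the largest integer such that $s-1\notin D$.
Then $Z_t$ is a function of $W_s=Z_s$ and $W_{s+1}=\xi_{s+1},\dots,W_t=\xi_t$.
The variables $Z_u$ with $u\notin D$ are functions of their two even
neighbours. So $(W_t)_{t\in D}$ generates $(\F_t)_{t\in D}$, which is of
product type, hence standard.

The last assertion of the theorem follows by letting $D$ range over the
infinite sets of odd times. \qed

\section{Annex: definitions and elementary facts}

\subsection{Immersion and standardness}

We follow~\cite{ES}. All $\sigma$-fields are complete and essentially
separable. A \emph{copy} of a filtration is an isomorphic filtration, possibly
on another probability space; an isomorphism preserves joint laws and
measurability with respect to each $\F_n$. A filtration indexed by an infinite
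subset of $\Z_-$ is viewed as indexed by $\Z_-$, through the increasing
bijection.

A filtration $\F$ is \emph{immersed} in $\G$ if $\F_n\subset\G_n$ and
$\E[R\mid\G_n]=\E[R\mid\F_n]$ for every $n$ and every bounded $\F_0$-measurable
$R$. In that case, an $\F_n$-measurable variable which is independent of
$\F_{n-1}$ is also independent of $\G_{n-1}$.

Immersion clearly passes to subsequences. So does the product type, as one sees
by grouping the generating variables. Hence extraction preserves standardness.

\subsection{Conditional entropy}

If $X$ takes finitely many values and $T$ is arbitrary, then
$$H(X\mid T)=-\E\sum_x\P[X=x\mid T]\log\P[X=x\mid T].$$
We used the chain rule $H(X,Y\mid T)=H(X\mid T)+H(Y\mid T,X)$, and the
inequality $H(X\mid T,V)\le H(X\mid T)$, which is an equality when $V$ is
independent of $(X,T)$. We also used that $H(X)$ is at most the logarithm of
the number of values of $X$, with equality for the uniform law.

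If $X$ is measurable with respect to $(T_j)_{j\ge1}$, then
$\P[X=x\mid T_1,\dots,T_j]\to\mathbf 1_{[X=x]}$ almost surely, by martingale
convergence. Bounded convergence then gives $H(X\mid T_1,\dots,T_j)\to0$.

\end{document}
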